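\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Nbd}{\mathcal{N}}
\newcommand{\Dec}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\halfdens}{\Omega^{1/2}}
\newcommand{\psub}{p_{\mathrm{sub}}}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title[Boundary Reduction for Surface Quasimodes]
{A Short Proof of the Boundary Reduction \\ for Rayleigh-Type Surface Quasimodes}
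\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen proved that, under a global Barnett--Lothe condition, the surface waves of a traction-free anisotropic elastic body are governed to all orders by a selfadjoint scalar pseudo-differential operator on the boundary, and he found its subprincipal symbol. We give a short proof of the whole theorem from an energy identity, a boundary layer expansion in local coordinates, and a Schur complement. It needs no pseudo-differential factorization of the elasticity operator, no block diagonalization, and no geometric symbol calculus.
\end{abstract}

\maketitle

\section{Introduction}

The flat traction-free surface of an isotropic solid carries waves which are slower than body waves and die out exponentially with depth. They were found by Rayleigh~\cite{Ray}. The theory for anisotropic half-spaces is due to Barnett and Lothe~\cite{LB,BL}. On curved boundaries, Taylor~\cite{Tay} and Nakamura~\cite{Nak} described these waves microlocally. Quasimodes were built from them by Cardoso and Popov~\cite{CP} and Stefanov~\cite{Ste} for isotropic media, and by Hansen~\cite{H} for general media. Hansen's construction rests on a reduction to a scalar eigenvalue problem on the boundary. Our purpose is to give a short proof of this reduction, including the formula for the subprincipal symbol.

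The body is an oriented Riemannian manifold $(M,g)$ whose boundary $X$ is smooth, compact, non-empty, and of dimension $n$. It has a smooth density $\rho>0$ and a smooth real elasticity tensor $C$. The latter defines a Hermitian form $(\cdot|\cdot)_C$ on $2$-tensors, which depends only on their symmetric parts and is positive definite on symmetric tensors. We identify vectors with covectors and write $\nabla$ for the Levi-Civita connection. The elasticity operator $L$ and the traction $T$ are determined by
\begin{equation}
\label{green}
\int_M(\nabla u|\nabla w)_C\,dV_M=\int_M(Lu|w)\,dV_M+\int_X(Tu|w)\,dV_X
\end{equation}
for compactly supported vector fields $u,w$. For real covectors $\xi,\eta$ define a real endomorphism $c(\xi,\eta)$ by $(c(\xi,\eta)u|w)=(u\otimes\eta|w\otimes\xi)_C$. Then $c(\xi,\eta)^*=c(\eta,\xi)$, and $c(\xi)=c(\xi,\xi)$ is positive definite if $\xi\neq0$.

Let $\nu$ be the exterior unit conormal. For $\xi\in T^*X=\nu^\perp$ put $a=c(\nu)$, $a_1=c(\nu,\xi)$, $a_2=c(\xi)$, and
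\[
f(\sigma)=c(\xi+\sigma\nu)-\rho=a\sigma^2+(a_1+a_1^*)\sigma+a_2-\rho .
\]
The elliptic region $\Ell\subset T^*X$ consists of those $\xi$ for which $f(\sigma)$ is positive definite for all real $\sigma$. For such a polynomial the spectral factorization theorem \cite[Chapter~11]{GLR} provides a unique $q=q(\xi)$, with spectrum in the open lower half-plane, such that
\begin{equation}
\label{factor}
f(\sigma)=(\sigma-q^*)\,a\,(\sigma-q).
\end{equation}
The surface impedance tensor and its characteristic variety are
\[
z=i(aq+a_1),\qquad \Sigma=\{\xi\in\Ell:\det z(\xi)=0\}.
\]
We write $\dot z(\xi)=\partial_t z(t\xi)|_{t=1}$. The hypotheses of \cite{H} are as follows, eigenvalues being counted with multiplicity:
\begin{gather}
\tag{U}\label{U}
\text{at each point of $\Ell$, at most one eigenvalue of $z$ is $\leq0$;}\\
\tag{E1}\label{E1}
\text{every ray $\R_+\xi$, $\xi\in T^*X\setminus0$, meets $\Sigma$;}\\
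\tag{E2}\label{E2}
\text{the line bundle $\ker z\to\Sigma$ is trivial.}
\end{gather}
Proposition~\ref{prop-Sigma} shows that \eqref{U} and \eqref{E1} make $\ker z$ a line bundle, and that they give $\Sigma=p^{-1}(1)$ for a unique positive $p\in C^\infty(T^*X\setminus0)$ which is homogeneous of degree one.

Let $0<h\leq1$. A family of operators is negligible if its Schwartz kernel is $\bigoh(h^\infty)$ in $C^\infty$, and $\equiv$ denotes equality up to such a family. The class $\Psi^{0,0}$ consists of the semiclassical pseudo-differential operators with symbols bounded in $S^0_{1,0}$. Two such operators are said to be equal on an open subset of $T^*X$ if their symbols agree there to all orders in $h$. The half-density bundle of $X$ is $\halfdens$.

\begin{thm}[{Hansen \cite[Theorem~1]{H}}]
\label{main}
Suppose that $\dim M=3$ or that \eqref{U} holds, and suppose \eqref{E1} and \eqref{E2}. Let $v$ be a unit section of $\ker z\to\Sigma$. Then there are an $h$-independent, selfadjoint, elliptic, classical operator $P\in\Psi^1(X;\halfdens)$ with principal symbol $p$, and operators
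\begin{gather*}
B_h:L^2(X;\C T_XM)\to L^2(M;\C TM),\qquad \|B_h\|=\bigoh(h^{1/2}),\\
J_h,\tilde J_h\in\Psi^{0,0}(X;\halfdens,\C T_XM),
\end{gather*}
such that $B_h|_X=\Id$ on a neighbourhood of $\Sigma$, $J_h^*J_h$ is elliptic at $\Sigma$, and
\[
(h^2L-\rho)B_h\equiv0,\qquad TB_hJ_h\equiv\tilde J_h(P-h^{-1}).
\]
On $\Sigma$ the subprincipal symbol of $P$ is
\begin{equation}
\label{psub}
\psub=\frac{\RE(z_-v|v)+\IM\big(v^*\partial_\xi z\cdot\partial_xv\big)}{(\dot zv|v)}
+\IM\big(\partial_xp\cdot(\partial_\xi v^*)v\big),
\end{equation}
where $z_-$ solves the linear matrix equation \eqref{zminus}. Replacing $v$ by $e^{i\varphi}v$ replaces $\psub$ by $\psub+\{p,\varphi\}$.
\end{thm}

In \eqref{psub}, $v$ is extended off $\Sigma$ as a unit eigenvector of $z$. The dot is summation over pairs $\xi_\alpha,x^\alpha$, as in $\{p,\varphi\}=\partial_\xi p\cdot\partial_x\varphi-\partial_xp\cdot\partial_\xi\varphi$. Derivatives are taken at the centre of a normal chart (section~\ref{sect-layer}). There $\partial_\xi$ and $\partial_x$ coincide with the vertical and horizontal covariant derivatives in which \cite{H} writes the formula.

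The proof in \cite{H} first develops a semiclassical form of Sharafutdinov's geometric calculus. It then runs four recursions on operators. They factorize $h^2L-\rho$, solve the resulting first order equation in a calculus of Poisson operators, block diagonalize the displacement-to-traction operator $Z$, and bring a scalar block to the form $hP-1$. We know of no other proof of Theorem~\ref{main}. Related later work also uses operator factorizations \cite{H2,HNZ} or, for isotropic media, diagonalization \cite{Zha}.

Of these steps we keep only the last. Three observations make this possible. First, $\Sigma$ is compact and the Dirichlet problem is linear, so the boundary data can be cut into pieces with compact phase space support in single charts. Each piece is handled by ordinary differential equations with constant coefficients. Second, let $V$ be any operator with principal symbol $v$. Then $Z+VV^*$ is elliptic at $\Sigma$, and its microlocal inverse $R$ satisfies
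\[
Z\,RV=V\,(1-V^*RV).
\]
This identity is already a reduction, to all orders, to a selfadjoint scalar operator. Third, Green's formula shows that $Z$ does not depend on the charts. Hence $\psub$ can be read off from the intertwining relation in a chart chosen for the point at hand. The facts needed from Barnett--Lothe theory are derived from one energy identity. Beyond \eqref{factor}, which enters the statement, we quote only the basic pseudo-differential calculus listed in the appendix.

The tools themselves are not new. The energy interpretation of $z$ is found in \cite{BL,FM,MF}; see \cite{KK} for another variational approach. Boundary layer expansions go back to Vishik and Lyusternik~\cite{VL}, and Babich and Kirpichnikova~\cite{BK} used them for Rayleigh waves. The identity above is a form of the Schur complement, or Grushin, method surveyed in \cite{SZ}. The derivation of Proposition~\ref{prop-Sigma} from Proposition~\ref{prop-z}, and the use of Green's formula for the symmetry of $Z$, follow \cite{BL,H}. Lemma~\ref{lem-normal} is the step retained from \cite[Lemma~20]{H}, where it is credited to Popov and Vodev~\cite{PV} and Stefanov~\cite{Ste}; we include its proof.

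Section~\ref{sect-z} treats the impedance tensor. In section~\ref{sect-layer} we rescale $L$ and $T$ at the boundary, and in section~\ref{sect-B} we construct $B_h$. The first two terms of the symbol of $Z$ are found in section~\ref{sect-Z}. Section~\ref{sect-scalar} contains the scalar reduction and the proof of Theorem~\ref{main}.

\section{Energy and the Impedance Tensor}
\label{sect-z}

The set $\Ell$ is open and disjoint from the zero section. Since $c$ is homogeneous of degree two, $t\Ell\subset\Ell$ for $t\geq1$.

By \eqref{factor}, $(\sigma-q)f(\sigma)^{-1}$ is holomorphic in the lower half-plane. Thus $q\oint f^{-1}d\sigma=\oint\sigma f^{-1}d\sigma$ for a clockwise contour in that half-plane around the spectrum of $q$. As $\oint f^{-1}d\sigma=\int_\R f^{-1}d\sigma$ is positive definite, $q$ and $z$ depend smoothly on the coefficients. Comparing powers of $\sigma$ in \eqref{factor} gives
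\begin{equation}
\label{coeff}
z=i(aq+a_1)=-i(q^*a+a_1^*)=z^*,\qquad a_2-\rho=q^*aq .
\end{equation}

\begin{prop}
\label{prop-z}
Let $\xi\in\Ell\cap T_x^*X$ and $0\neq y\in\C T_xM$. Then
\begin{equation}
\label{zdot}
(\dot zy|y)=(zy|y)+2\rho\int_{-\infty}^0|e^{isq}y|^2\,ds .
\end{equation}
If $y$ is real, then $(zy|y)>0$.
\end{prop}

\begin{proof}
Put $D=-i\partial_s$. A function $u(s)$ with values in $\C T_xM$ has the energy density
\[
e_\xi(u)=(aDu|Du)+2\RE(a_1u|Du)+((a_2-\rho)u|u).
\]
Completing the square by means of \eqref{coeff}, we find
\[
e_\xi(u)=\big(a(D-q)u\,\big|\,(D-q)u\big)+\partial_s(zu|u).
\]
Hence $(zy|y)$ is the minimum of $\int_{-\infty}^0e_\xi(u)\,ds$ over the rapidly decreasing $u$ with $u(0)=y$, and the minimum is attained at $u=e^{isq}y$. Fix this $u$.

For $t$ near $1$ use $u(ts)$ as a trial function at $t\xi$. This gives
\[
(z(t\xi)y|y)\leq t\,(z(\xi)y|y)+(t-t^{-1})\rho\int_{-\infty}^0|u|^2\,ds .
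\]
The two sides agree at $t=1$, and so do their derivatives there. This is \eqref{zdot}.

If $y$ is real, then $u(-s)=\overline{u(s)}$ extends $u$ to an element of $H^1(\R)$. We have $(Du)(-s)=\overline{(Du)(s)}$, and $a,a_1,a_2$ are real, so $e_\xi(u)$ is even. By Plancherel's formula,
\[
2(zy|y)=\int_\R e_\xi(u)\,ds=\frac1{2\pi}\int_\R(f(\sigma)\hat u|\hat u)\,d\sigma>0.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop-Sigma}
Condition \eqref{U} holds if $\dim M=3$. Under \eqref{U} and \eqref{E1} there is a unique positive $p\in C^\infty(T^*X\setminus0)$, homogeneous of degree one, with $\Sigma=p^{-1}(1)$. Near $\Sigma$ the lowest eigenvalue $\lambda$ of $z$ is simple, and
\begin{equation}
\label{kappa}
\lambda=\kappa\,(p-1)
\end{equation}
with $\kappa$ smooth and positive. On $\Sigma$, $\kappa=(\dot zv|v)$ for every unit vector $v\in\ker z$.
\end{prop}

\begin{proof}
If \eqref{U} fails, then $z\leq0$ on some complex $2$-plane. In $\C^3$ such a plane contains a non-zero real vector, because $4+3>6$. This contradicts Proposition~\ref{prop-z}.

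Under \eqref{U} all eigenvalues but the lowest are positive. So $\Sigma=\{\lambda=0\}$, and $\lambda$ is simple, hence smooth, near $\Sigma$. On $\Sigma$ its radial derivative is $(\dot zv|v)$, which is positive by \eqref{zdot}. A ray meets $\Ell$ in an interval. On it the continuous function $\lambda$ has positive derivative at each zero, and therefore has at most one zero. By \eqref{E1} it has exactly one. Define $p$ by $\xi/p(\xi)\in\Sigma$. The implicit function theorem shows that $p$ is smooth. Finally $p-1$ has radial derivative $1$ on $\Sigma$, which gives the assertions about $\kappa$.
\end{proof}

From now on the hypotheses of Theorem~\ref{main} are in force. Note that $\Sigma$ is compact. Extend $v$ to a unit section of $\ker(z-\lambda)$ near $\Sigma$, by projecting any smooth extension and normalizing. Fix $\Nbd=\{|p-1|<\varepsilon_0\}$ so thin that $\overline\Nbd$ is a compact subset of $\Ell$, and that near $\overline\Nbd$ the section $v$ is defined, \eqref{kappa} holds, and $\lambda>-1$.

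\section{The Elasticity Operator in a Boundary Layer}
\label{sect-layer}

The normal geodesics identify a neighbourhood of $X$ with $[-\varepsilon,0]\times X$. The first coordinate $r=x^0$ is minus the distance to $X$, and $\nu=dr$. By a \emph{chart} we mean local coordinates $x=(x^1,\dots,x^n)$ on $X$ together with a real orthonormal frame of $TM$ which is parallel along the normal geodesics. Repeated Latin indices are summed from $0$ to $n$, and Greek ones from $1$ to $n$.

In a chart, $\nabla_0=\partial_r$ and $\nabla_\alpha=\partial_\alpha+\omega_\alpha$ with skew matrices $\omega_\alpha$. Put $c^{jk}=c(dx^j,dx^k)$ and $dV_M=m\,dr\,dx$. Integration by parts in \eqref{green} yields
\[
L=-m^{-1}\nabla_j\,m\,c^{jk}\nabla_k,\qquad T=c^{0k}\nabla_k\big|_{r=0}.
\]
Let $u=e^{ix\cdot\xi/h}b(r/h,x,\xi)$, and call the stretched variable $s=r/h$. Then $(h^2L-\rho)u=e^{ix\cdot\xi/h}\LL b$ and $hTu=e^{ix\cdot\xi/h}\TT b|_{s=0}$, where
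\begin{equation}
\label{LT}
\begin{gathered}
\LL=(\Pi_j-ih\,\partial_j\log m)\,c^{jk}\,\Pi_k-\rho,\qquad \TT=ic^{0k}\Pi_k,\\
\Pi_0=D=-i\partial_s,\qquad \Pi_\alpha=\xi_\alpha-ih\nabla_\alpha .
\end{gathered}
\end{equation}
All coefficients are evaluated at $r=hs$. Taylor's formula in $r$ gives expansions $\LL\sim\sum h^k\LL_k$ and $\TT\sim\sum h^k\TT_k$. Their terms are differential operators in $(s,x)$ with coefficients polynomial in $s$, and
\[
\LL_0=f(D),\qquad \TT_0=i(aD+a_1).
\]
The coefficients of the remainders after $N$ terms are $\bigoh(h^N(1+|s|)^N)$, with all derivatives, when $-\varepsilon\leq hs\leq0$ and $(x,\xi)$ stays in a compact set.

A chart is \emph{normal} with centre $x_0\in X$ if $x$ are normal coordinates of $X$ at $x_0$ and the frame is $\nabla$-parallel along the geodesics of $X$ through $x_0$. With $S=\nabla\nu$ denoting the shape operator, we then have
\begin{equation}
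\label{centre}
\omega_\alpha=0,\quad \partial_\alpha m=0,\quad \partial_r\log m=\tr S
\qquad\text{at $(0,x_0)$.}
\end{equation}

\section{The Dirichlet Problem near $\Sigma$}
\label{sect-B}

Let $K\subset\Ell$ be a compact set lying over a chart. Choose $\delta_0>0$ such that, on $K$, the eigenvalues of $q$ have imaginary part less than $-\delta_0$. Let $\Dec$ be the Fr\'echet space of smooth matrix functions $b(s,x,\xi)$, $s\leq0$, which vanish for $(x,\xi)\notin K$ and which, with all derivatives, are $\bigoh(e^{\delta s})$ for every $\delta<\delta_0$. Each $\LL_k$ maps $\Dec$ into itself.

\begin{lemma}
\label{lem-ode}
For every $F\in\Dec$ there is $b\in\Dec$ with $f(D)b=F$ and $b|_{s=0}=0$.
\end{lemma}

\begin{proof}
By Cauchy's formula, $e^{isq}$ and its adjoint $e^{-isq^*}$ are $\bigoh(e^{\delta_0s})$ on $K$ for $s\leq0$, with all derivatives. Therefore
\[
w(s)=i\int_{-\infty}^se^{i(s-t)q^*}F(t)\,dt,\qquad
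b(s)=i\int_0^se^{i(s-t)q}a^{-1}w(t)\,dt
\]
belong to $\Dec$. They satisfy $(D-q^*)w=F$ and $a(D-q)b=w$. Now use \eqref{factor}.
\end{proof}

We write $\Op$ for the standard semiclassical quantization in a chart, and $\Psi\subset\Psi^{0,0}$ for the operators on $X$ with classical symbols of compact support in $T^*X\setminus0$; see the appendix.

\begin{prop}
\label{prop-B}
There is an operator $B=B_h$ with smooth kernel such that $\|B\|_{L^2\to L^2}=\bigoh(h^{1/2})$ and $(h^2L-\rho)B\equiv0$. The operators $B|_X$ and $Z=hTB$ belong to $\Psi$. On $\Nbd$ we have $B|_X=\Id$, and $Z$ has principal symbol $z$.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty(\Ell)$ equal to $1$ on $\overline\Nbd$, and $\theta\in C_c^\infty((-\varepsilon,0])$ equal to $1$ near $0$. Take a finite partition of unity on $X$ subordinate to charts. Let $\phi$ be one of its members, and let $\psi$ be a cutoff in the same chart with $\psi=1$ near $\supp\phi$. With $K=\supp(\phi\chi)$, use Lemma~\ref{lem-ode} to find $b_k\in\Dec$ such that
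\[
b_0=\phi\chi\,e^{isq},\qquad
f(D)b_k=-\sum_{j=1}^k\LL_jb_{k-j},\quad b_k|_{s=0}=0\quad(k\geq1).
\]
Let $b\sim\sum h^kb_k$ be a Borel sum in $\Dec$. Since $f(D)b_0=0$, and since exponential decay absorbs the powers of $s$ in the Taylor remainders, $\LL b=\bigoh(h^\infty)$ with all derivatives on $-\varepsilon\leq hs\leq0$. Define
\[
(B_\phi u)(r)=\theta(r)\Op\big(b(r/h)\big)\psi u,\qquad B=\sum\nolimits_\phi B_\phi .
\]

The amplitude of $(h^2L-\rho)B_\phi$ is $\theta\LL b$ plus terms supported in $\supp\theta'$, where $b(r/h)$ and its derivatives are exponentially small. It has compact support in $\xi$, so the operator is negligible.

Fix $0<\delta<\delta_0$. The kernel of $\Op(b(s))$ is bounded by a constant times $e^{\delta s}h^{-n}(1+|x-y|/h)^{-n-1}$. By Schur's test its norm is $\bigoh(e^{\delta s})$. Squaring and integrating in $r=hs$ gives $\|B_\phi\|^2=\bigoh(h)$.

Finally, $B_\phi|_X\equiv\Op(\phi\chi)\psi$ equals multiplication by $\phi$ on $\Nbd$. The operator $hTB_\phi=\Op(\TT b|_{s=0})\psi$ has the principal symbol $i(aD+a_1)b_0|_{s=0}=\phi\chi z$. Sum over $\phi$.
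\end{proof}

\section{The Traction of the Parametrix}
\label{sect-Z}

\begin{lemma}
\label{lem-sa}
On $\Nbd$ we have $Z=Z^*$, and there $Z$ does not depend on the choices made in the construction of $B$.
\end{lemma}

\begin{proof}
Let $B'$ and $Z'$ come from a second set of choices. The left side of \eqref{green} is a Hermitian form. Evaluating it on the ranges of $B$ and $B'$, we get
\[
(B'|_X)^*Z-Z'^*(B|_X)
=h^{-1}\big((h^2L-\rho)B'\big)^*B-h^{-1}B'^*(h^2L-\rho)B .
\]
The right side has norm $\bigoh(h^\infty)$. Hence $Z=Z'^*$ on $\Nbd$. Taking the two sets of choices equal gives $Z=Z^*$ and $Z'=Z'^*$ on $\Nbd$, and then also $Z=Z'$.
\end{proof}

In a chart, the formulas $a=c^{00}$, $a_1=c^{0\beta}\xi_\beta$, $a_2=c^{\alpha\beta}\xi_\alpha\xi_\beta$ make sense for $r\leq0$. Thus, near a point of $\Ell$, $q$ and $z$ are defined and smooth for small $r$, and they satisfy \eqref{coeff}. At the centre of a normal chart put
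\[
a_{1-}=\partial_\alpha c^{\alpha0},\qquad a_{2-}=(\partial_\alpha c^{\alpha\beta})\,\xi_\beta,
\]
and define $z_-$ by
\begin{equation}
\label{zminus}
z_-q-q^*z_-=i\tr(S)z+i\partial_rz-a_{2-}-a_{1-}q+\partial_\xi q^*\cdot a\,\partial_xq .
\end{equation}
This equation has exactly one solution, because $q$ and $q^*$ have no eigenvalue in common.

\begin{lemma}
\label{lem-zminus}
In a normal chart with centre $x_0$, the symbol of $Z$ is $z+hz_-+\bigoh(h^2)$ at the points of $\Nbd$ over $x_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-sa} we may assume that this chart is used in the construction of $B$, with $\phi=1$ near $x_0$. Near the points in question we then have $b_0=e^{isq}$ and $b|_{s=0}=\Id$, and the symbol of $Z$ is $\TT b|_{s=0}$.

We calculate with formal power series in $h$ modulo $h^2$, taking $a$, $a_j$, $\rho$, $q$, $z$ at $r=hs$. Abbreviate $e\sh b=eb-ih\,\partial_\xi e\cdot\partial_xb$. By \eqref{centre}, the terms of \eqref{LT} containing $\omega_\alpha$ or $\partial_\alpha m$ are of order $h^2$ over $x_0$. What remains is
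\begin{align*}
\TT b&=i(aDb+a_1\sh b),\\
\LL b&=-(\partial_s+h\tr S)\TT b+a_1^*\sh Db+(a_2-\rho)\sh b-ih(a_{1-}Db+a_{2-}b).
\end{align*}
Since $Db=qb$ to leading order, there is a function $w$, decaying as $s\to-\infty$, such that
\[
Db=q\sh b-ih\,a^{-1}w .
\]
As $a$ does not depend on $\xi$, it follows that
\begin{equation}
\label{Tb}
\TT b=z\sh b+hw,\qquad
\partial_s\TT b=iz\sh Db+h(\partial_rz)b+ihDw .
\end{equation}
By \eqref{coeff}, $a_1^*-iz=-q^*a$ and $a_2-\rho=q^*aq$. The product rule gives $e\sh(q\sh b)=(eq)\sh b-ih(\partial_\xi e\cdot\partial_xq)b$. With $e=q^*a$ we obtain
\[
(a_1^*-iz)\sh Db+(a_2-\rho)\sh b=ih\,q^*w+ih(\partial_\xi q^*\cdot a\,\partial_xq)\,b .
\]
Insert this and \eqref{Tb} into $\LL b=0$. The coefficient of $h$ says that
\[
(D-q^*)w=Ye^{isq},
\]
where $Y$ is the right side of \eqref{zminus}. The function $z_-e^{isq}$ solves the same equation, and $D-q^*$ annihilates no non-zero function which is bounded on $s\leq0$. Hence $w=z_-e^{isq}$. At $s=0$, where $b=\Id$, \eqref{Tb} gives $\TT b=z+hz_-$.
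\end{proof}

\begin{remark}
Equation \eqref{zminus} is the equation of \cite[Lemma~18]{H}. In both places $a_{1-}$ and $a_{2-}$ are the coefficients of $-ih$ in the symbols of $-ihm^{-1}\nabla_\alpha mc^{\alpha0}$ and $-h^2m^{-1}\nabla_\alpha mc^{\alpha\beta}\nabla_\beta$. At the centre, $\nabla_\alpha\nu=S\,dx^\alpha$ and $\nabla_\alpha dx^\beta=-S_{\alpha\beta}\nu$. So, in terms of the connection of $M$,
\begin{align*}
a_{1-}&=(\nabla_\alpha c)(dx^\alpha,\nu)+c(dx^\alpha,S\,dx^\alpha)-\tr(S)\,c(\nu),\\
a_{2-}&=(\nabla_\alpha c)(dx^\alpha,\xi)-c(S\xi,\nu)-\tr(S)\,c(\nu,\xi).
\end{align*}
The three terms with a minus sign are absent from the evaluation of these coefficients in \cite[Lemma~12]{H}, and should be added there. For instance, the scalar Laplacian has $c^{\alpha0}=0$, hence $a_{1-}=0$, and indeed the last two terms of the first line cancel. As a numerical check, take the homogeneous isotropic unit disc with equal Lam\'e parameters and a rotation invariant $v$. Then \eqref{psub} evaluates to about $1.9139$ times the Rayleigh speed. This matches the curvature coefficient obtained from the exact frequency equation in \cite[Section~3.1]{JH}.
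\end{remark}

\section{Reduction of $Z$ to a Scalar Operator}
\label{sect-scalar}

We identify half-densities with functions by means of $dV_X^{1/2}$.

Choose $V\in\Psi$, from functions to sections of $\C T_XM$, with principal symbol $v$ on $\overline\Nbd$. The principal symbol $z+vv^*$ of $Z+VV^*$ is positive definite on $\overline\Nbd$, since its eigenvalues are $1+\lambda$ and the higher eigenvalues of $z$. Let $R\in\Psi$ be an inverse of $Z+VV^*$ near $\overline\Nbd$, and put $\Lambda=1-V^*RV$. Then $(Z+VV^*)RV=V$ on $\Nbd$, that is,
\begin{equation}
\label{schur}
ZRV=V\Lambda\qquad\text{on $\Nbd$.}
\end{equation}
By Lemma~\ref{lem-sa}, $R=R^*$ and $\Lambda=\Lambda^*$ on $\Nbd$. There the principal symbol of $RV$ is $v/(1+\lambda)$, and that of the scalar operator $\Lambda$ is
\[
1-\frac1{1+\lambda}=\frac{\kappa}{1+\lambda}\,(p-1).
\]

\begin{lemma}
\label{lem-normal}
There are a scalar $A\in\Psi$, whose principal symbol is positive on $\overline\Nbd$, and an $h$-independent, formally selfadjoint, classical operator $P$ of order one with principal symbol $p$, such that $A^*\Lambda A=hP-1$ on $\Nbd$.
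\end{lemma}

\begin{proof}
Let $A_1\in\Psi$ have the principal symbol $((1+\lambda)/\kappa)^{1/2}$ on $\overline\Nbd$. Let $P_1$ be classical and formally selfadjoint with principal symbol $p$. Then, for $k=1$,
\begin{equation}
\label{step}
A_k^*\Lambda A_k=hP_k-1+h^kE_k\quad\text{on $\Nbd$},\qquad P_k=P_k^*,\quad E_k\in\Psi .
\end{equation}
Assume \eqref{step} for some $k\geq1$. The principal symbol $e$ of $E_k$ is real on $\Nbd$, because the other terms are selfadjoint there. Let $e'$ be homogeneous of degree $1-k$ and equal to $e$ on $\Sigma$. Then $e-e'=2(p-1)d$ on $\Nbd$ for some real $d\in C_c^\infty(T^*X\setminus0)$. Choose $G\in\Psi$ with principal symbol $d$, and a formally selfadjoint classical operator $Q$ of order $1-k$ with principal symbol $e'$. The semiclassical symbol of $hQ$ begins with $h^ke'$. Hence
\[
A_{k+1}=A_k(1-h^kG),\qquad P_{k+1}=P_k+Q
\]
satisfy \eqref{step} with $k+1$ in place of $k$. The symbols of all $A_k$ are supported in the support of the symbol of $A_1$. Take asymptotic sums $A\sim A_1+\sum(A_{k+1}-A_k)$ and $P\sim P_1+\sum(P_{k+1}-P_k)$. Finally replace $P$ by $(P+P^*)/2$, which changes it by a smoothing operator only.
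\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $B_h$ from Proposition~\ref{prop-B} and $P$ from Lemma~\ref{lem-normal}. Since $p>0$ and $X$ is compact, $P$ is elliptic and selfadjoint with domain $H^1$.

Let $A'\in\Psi$ be an inverse of $A^*$ on $\Nbd$, and put $J_h=RVA$. By \eqref{schur} and Lemma~\ref{lem-normal},
\[
ZJ_h=V\Lambda A=VA'(hP-1)\qquad\text{on $\Nbd$.}
\]
So the symbol of $E=ZJ_h-VA'(hP-1)\in\Psi$ is supported in a compact subset of $T^*X\setminus0$ which is disjoint from $\Nbd$. Near this set $hP-1$ is elliptic and has an inverse $H\in\Psi$. With $\tilde J_h=VA'+EH$ we get, now globally,
\begin{equation}
\label{intertwine}
ZJ_h\equiv\tilde J_h(hP-1).
\end{equation}
Division by $h$ gives the asserted relation. On $\Nbd$ the principal symbols of $J_h$ and $\tilde J_h$ are $\gamma v$ and $\tilde\gamma v$ with positive functions $\gamma,\tilde\gamma$. In particular $J_h^*J_h$ is elliptic at $\Sigma$. The principal part of \eqref{intertwine} reads $\gamma\lambda=\tilde\gamma(p-1)$, so $\tilde\gamma=\kappa\gamma$.

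Next fix a point of $\Sigma$ and a normal chart centred at its base point. Let $p+p_0+\cdots$ be the symbol of $P$ in this chart. Since $\partial_\alpha m=0$ at the centre, $p_0$ is the same there whether half-densities are trivialized by $dV_X^{1/2}$ or by $|dx|^{1/2}$. As $\psub=p_0+\frac i2\partial_x\cdot\partial_\xi p$ is real, $\psub=\RE p_0$.

Take the coefficient of $h$ in the symbols of \eqref{intertwine} and multiply it from the left by $v^*$. The lower order symbols of $J_h$ and $\tilde J_h$ drop out, because $v^*z=0$ and $p=1$ at our point. By Lemma~\ref{lem-zminus} and \eqref{product} we are left with
\[
\gamma\,(z_-v|v)-i\,v^*\partial_\xi z\cdot\partial_x(\gamma v)
=\tilde\gamma\,p_0-i\,v^*\partial_\xi(\tilde\gamma v)\cdot\partial_xp .
\]
The terms in which $\gamma$ or $\tilde\gamma$ is differentiated are purely imaginary, since $\partial_\xi z$ is Hermitian. Taking real parts and dividing by $\gamma$ gives
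\[
\RE(z_-v|v)+\IM\big(v^*\partial_\xi z\cdot\partial_xv\big)
=\kappa\,\psub+\kappa\,\partial_xp\cdot\IM(v^*\partial_\xi v).
\]
This is \eqref{psub}, because $\kappa=(\dot zv|v)$ and $\IM(v^*\partial_\xi v)=-\IM((\partial_\xi v^*)v)$.

The extension of a second unit section is locally $e^{i\varphi}v$ with $\varphi$ real and smooth. On $\Sigma$ we have $v^*(\partial_\xi z)v=\partial_\xi\lambda=\kappa\,\partial_\xi p$. So the first term of \eqref{psub} changes by $\partial_\xi p\cdot\partial_x\varphi$ and the second by $-\partial_xp\cdot\partial_\xi\varphi$. The total change is $\{p,\varphi\}$. It depends only on $\varphi|_\Sigma$, since the Hamilton field of $p$ is tangent to $\Sigma$.
\end{proof}

\appendix
\section{Standard Pseudo-differential Calculus}

We list the textbook facts used above; see \cite[Chapters~4 and~14]{Zw}, \cite[Appendix~E]{DZ} and \cite[Section~18.1]{Hor}. In a chart,
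\[
\Op(e)u(x)=(2\pi h)^{-n}\iint \exp\big(i(x-y)\cdot\xi/h\big)\,e(x,\xi)\,u(y)\,dy\,d\xi .
\]
Up to a negligible operator, an element of $\Psi$ is a finite sum of operators $\Op(e)\psi$. Here $\psi$ is a cutoff in a chart, and $e\sim\sum_{k\geq0}h^ke_k$ is smooth and supported in a fixed compact subset of $T^*X\setminus0$ over that chart.

\smallskip
(a) An operator in $\Psi$ has, in every chart, a symbol $\sum h^ke_k$, which is a formal series. These symbols all vanish if and only if the operator is negligible, and if and only if its $L^2$ norm is $\bigoh(h^\infty)$. The principal symbol $e_0$ is invariantly defined. It can be prescribed arbitrarily with compact support in $T^*X\setminus0$, and it vanishes exactly for the operators in $h\Psi$. A series $\sum h^kA_k$, $A_k\in\Psi$, has an asymptotic sum in $\Psi$ if the symbols are supported in a common compact set.

\smallskip
(b) The class $\Psi$ is closed under adjoints and products. The adjoint has the principal symbol $e_0^*$. The product of operators with symbols $e$ and $e'$ has the symbol
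\begin{equation}
\label{product}
ee'-ih\,\partial_\xi e\cdot\partial_xe'+\bigoh(h^2).
\end{equation}
Equality of symbols on an open set does not depend on the charts, and it is preserved by adjoints and products.

\smallskip
(c) Let $Q$ be an $h$-independent classical operator of order $\mu$, for instance the identity, with homogeneous symbol terms $Q_{\mu-k}$. Substituting $\xi/h$ for $\xi$ shows that, off the zero section, $h^\mu Q$ has the semiclassical symbol $\sum h^kQ_{\mu-k}$. Its products with elements of $\Psi$ lie in $\Psi$ and obey (b). Near any compact subset of $T^*X\setminus0$ it equals an element of $\Psi$.

\smallskip
(d) If the principal symbol of an operator in $\Psi$, or of a sum of operators as in (c), is invertible on a compact set $K\subset T^*X\setminus0$, then some element of $\Psi$ is a two-sided inverse of it on a neighbourhood of $K$.

\smallskip
(e) Every smooth real homogeneous function on $T^*X\setminus0$ is the principal symbol of a formally selfadjoint classical operator. Classical operators of integer orders decreasing to $-\infty$ can be summed asymptotically. For a first order operator on half-densities with local symbol $p+p_0+\cdots$, the subprincipal symbol $p_0+\frac i2\partial_x\cdot\partial_\xi p$ is invariantly defined, and it is real if the operator is formally selfadjoint.

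\end{document}
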